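\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\tX}{\tilde X}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Critical discrete-time Hawkes processes with inhibition]{A complete classification of the discrete-time Hawkes process with inhibition and memory of length two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the process in which, given the past, $\tX_n$ has a Poisson law with mean $(a\tX_{n-1}+b\tX_{n-2}+\lambda)_+$, where $a,b\in\R$ and $\lambda>0$. Costa, Maillard and Muraro determined its long-time behaviour except on a critical curve $b=b_c(a)$. We complete the classification. On the curve, the process is null recurrent if $\lambda$ is at most an explicit threshold $\lambda_c(a)$, and transient otherwise. In the recurrent case we find the order of the tail of the return time to zero. At the point $(a,b)=(2,-1)$ this order is $1/n$ for every $\lambda$. For memory of any length, we prove that a real characteristic root larger than one forces transience, whatever the signs of the coefficients. We also settle a conjecture of the same authors on memory of length three: it holds except at its endpoint, where it fails.
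\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide, for every value of the parameters, the long-time behaviour of a basic model that combines excitation with inhibition. A Hawkes process \cite{Hawkes} is a point process in which each event modifies the future intensity through a kernel $h$. Negative values of $h$ represent inhibition, and the intensity is then truncated at zero. Stability holds if $\|h\|_1<1$ \cite{BM}, and more generally if $\|h^+\|_1<1$ \cite{CGMT}. Neither condition detects the stabilizing effect of inhibition, which was exhibited for two interacting populations in \cite{RL}. For general networks in continuous time, Baeumer and Kresin \cite{BK} have recently shown that stationarity is undecidable.

Costa, Maillard and Muraro \cite{CMM1} proposed to study the question on a discrete-time model with memory $p$. Given the past,
\begin{equation}\label{eq:model}
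\tX_n\sim\Poi\big((a_1\tX_{n-1}+\dots+a_p\tX_{n-p}+\lambda)_+\big),\qquad n\ge1,
\end{equation}
where $\Poi(s)$ is the Poisson law with mean $s$, the $a_k$ are real and $\lambda>0$. For $p=2$ and $(a_1,a_2)=(a,b)$, they found a curve $b=b_c(a)$ with geometric ergodicity below it and transience above it. They left the curve itself open, and singled out $(2,-1)$ as a point where even simulations are inconclusive. Their sequel \cite{CMM2} gives sufficient conditions for $p\ge3$. Lu and Zhu \cite{LZ}, who treat unit roots in a related softplus model, still record the curve as unclassified.

One part of the curve belongs to classical theory. For $0\le a\le1$ there is no inhibition, and \eqref{eq:model} is a critical branching process with immigration. Return times in the one-type case were studied by Zubkov \cite{Zubkov}. Recurrence criteria for several types go back to Kawazu; see Adam \cite{Adam} and Kersting \cite{Kersting} for these and for extensions, which concern nonnegative mean matrices.

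We classify the whole curve and determine the order of the tail of the return time wherever the process is recurrent. For $a<2$ we reduce the problem to a one-dimensional one, treated by the method of Lamperti \cite{Lamperti}. At $a=2$ the problem is two-dimensional. There we use the harmonic function of killed integrated Brownian motion, found by Groeneboom, Jongbloed and Wellner \cite{GJW} and applied to discrete chains by Denisov and Wachtel \cite{DW}. For $a>2$ we prove a transience criterion that is valid for every $p$. It also leads to sharp stability conditions for two families with longer memory.

\section{Notations, definitions and results}

\subsection{Definition and main result}

Let $p=2$, write $(a,b)=(a_1,a_2)$, and set
\[
b_c(a)=\begin{cases}1&a<0,\\ 1-a&0\le a\le2,\\ -a^2/4&a>2,\end{cases}
\qquad\qquad
\lambda_c(a)=\begin{cases}1/2&a<0,\\ 1/(4-2a)&0\le a<2,\\ +\infty&a=2,\\ 0&a>2.\end{cases}
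\]

\begin{theorem}\label{thm:main}
Let $a,b\in\R$ and $\lambda>0$. The following holds for every initial condition.
\begin{itemize}
\item If $b<b_c(a)$, then $\tX_n$ converges in law.
\item If $b=b_c(a)$ and $\lambda\le\lambda_c(a)$, then $\tX_n+\tX_{n+1}\to\infty$ in probability, but almost surely $\tX_n+\tX_{n+1}=0$ for infinitely many $n$.
\item In all other cases, $\tX_n+\tX_{n+1}\to\infty$ almost surely.
\end{itemize}
In particular, a stationary version exists if and only if $b<b_c(a)$.
\end{theorem}

The cases $b\ne b_c(a)$ are those of \cite{CMM1}. Off the curve the value of $\lambda$ plays no role. On the curve it decides between recurrence and transience as soon as $a<2$.

\subsection{The associated Markov chain}

For any $p$, the vectors $X_n=(\tX_n,\dots,\tX_{n-p+1})$ form a Markov chain on $\N^p$, where $0\in\N$. We write $P$ for its kernel, $|x|$ for the $\ell^1$ norm, and $s(x)=(a_1x_1+\dots+a_px_p+\lambda)_+$. The state $\zero=(0,\dots,0)$ can be reached in $p$ steps from every state, and $P(\zero,\zero)>0$. A state is \emph{reachable} if it can be reached from $\zero$. Put
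\[
\tau=\inf\{n\ge1:X_n=\zero\}.
\]
The chain is \emph{transient} if $\P_\zero(\tau=\infty)>0$. Every state is then visited finitely often, almost surely, from any starting point. It is \emph{null recurrent} if $\P_x(\tau<\infty)=1$ for all $x$ and $\E_\zero\tau=\infty$. In that case $\P_x(X_n=y)\to0$ for all $x,y$. It is \emph{geometrically ergodic} if, from every starting point, the law of $X_n$ converges exponentially fast in total variation to an invariant probability measure. Theorem~\ref{thm:main} is therefore a consequence of the next result.

\begin{theorem}\label{thm:chain}
Let $p=2$.
\begin{enumerate}
\item If $b<b_c(a)$, the chain is geometrically ergodic.
\item If $b=b_c(a)$ and $\lambda\le\lambda_c(a)$, it is null recurrent. With $\gamma=1-\lambda/\lambda_c(a)\in[0,1]$,
\[
\P_\zero(\tau>n)\asymp\begin{cases}n^{-\gamma}&\text{if }\lambda<\lambda_c(a),\\ 1/\log n&\text{if }\lambda=\lambda_c(a),\end{cases}\qquad n\ge2.
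\]
In particular, $\P_\zero(\tau>n)\asymp1/n$ at $(a,b)=(2,-1)$, for every $\lambda>0$.
\item In all other cases, it is transient.
\end{enumerate}
\end{theorem}

Here $\asymp$ means that the ratio stays between two positive constants depending on the parameters. By \cite[Theorem 2]{CMM1}, which gives geometric ergodicity for $b<b_c(a)$ and transience for $b>b_c(a)$, only the case $b=b_c(a)$ requires a proof.

\subsection{Longer memory}

Let $\chi(z)=z^p-a_1z^{p-1}-\dots-a_p$.

\begin{theorem}\label{thm:root}
Let $p\ge1$, $a_1,\dots,a_p\in\R$ and $\lambda>0$. If $\chi$ has a root in $(1,\infty)$, the chain is transient. This is the case whenever $a_1+\dots+a_p>1$.
\end{theorem}

The root need not be simple or dominant. The last assertion was proved in \cite{CMM2} for nonnegative coefficients.

\begin{theorem}\label{thm:long}
Assume either that $p\ge2$ and $a_2,\dots,a_p\le0$, or that $p=3$ and $a_3<0$.
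\begin{enumerate}
\item If $a_2<1$ and $\chi$ has no root in $[1,\infty)$, the chain is geometrically ergodic.
\item If $a_2>1$ or $\chi$ has a root in $(1,\infty)$, it is transient.
\item If $a_2=1$ and $\chi$ has no root in $[1,\infty)$, it has no invariant probability measure, and it is transient when $\lambda>1/2$.
\end{enumerate}
\end{theorem}

Suppose that $p=3$, that $a_3<0$ and that $\chi$ has negative discriminant. Ergodicity is proved in \cite[Theorem 2.2]{CMM2} for $a_2<0$, and conjectured in \cite[Conjecture 2.5]{CMM2} for $a_2\le1$. Under these assumptions the only real root of $\chi$ is negative. Theorem~\ref{thm:long} thus proves the conjecture for $a_2<1$ and disproves it for $a_2=1$.

Sections~\ref{sec:rec} and~\ref{sec:trans} prove Theorems~\ref{thm:chain} and~\ref{thm:root}. Section~\ref{sec:long} proves Theorem~\ref{thm:long}.

\section{Proof of Theorem~\ref{thm:chain}: recurrence}\label{sec:rec}

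In this section $p=2$, $b=b_c(a)$, and states are written $x=(i,j)$. If $a>0$, every state is reachable, along $\zero\to(j,0)\to(i,j)$.

Throughout the paper, $K$ and $\eps$ are positive constants that depend only on the parameters and may change from line to line. We write $K_x$ for a quantity bounded by a polynomial in $|x|$, and $\Delta f=Pf-f$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has $\P_x$-probability $O(|x|^{-k})$ for every $k$, as $|x|\to\infty$. We use the bound $\E|\Poi(s)-s|^k\le K(1+s)^{k/2}$ for each fixed $k$. All our test functions have polynomial growth. By the Cauchy--Schwarz inequality, the complement of an overwhelming event therefore contributes $O(|x|^{-k})$, for every $k$, to the expectations below.

\subsection{A drift criterion for the return time}

Let $A=\{x:s(x)=0\}$ if $b<0$, and $A=\emptyset$ if $b\ge0$. A \emph{base} is a set $C=A\cup\{|x|\le R\}$, where $R\ge0$, and $R\ge\lambda/|b|$ if $b<0$. From $(i,j)\in A$ the chain moves to $(0,i)\in C$, and then to $\zero$ with probability at least $e^{-\lambda}$. Hence
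\begin{equation}\label{eq:base}
\delta_0:=\inf_{x\in C}P^2(x,\zero)>0 .
\end{equation}

\begin{prop}\label{prop:drift}
Let $\gamma\in[0,1]$. If $\gamma>0$, let $\omega(t)=t^\gamma$ and $\beta\in(0,\gamma)$. If $\gamma=0$, let $\omega(t)=\log(et)$ and $\beta=-1$. Let $C$ be a base. Let $N\ge1$, $F,J,G,M\ge0$ and $H$ be functions of polynomial growth such that, outside $C$,
\begin{itemize}
\item[(D1)] $\Delta F\le0$ and $\Delta J\le KF-\omega(N)$;
\item[(D2)] $\Delta G\le-\eps N^{\beta-1}$, and also $G\le KN^\beta$ if $\gamma>0$;
\item[(D3)] $M\ge N^{\gamma+1}$ and $\Delta M\le K\omega(N)$;
\item[(D4)] $\Delta H\ge0$ and $H\le K\omega(N)$.
\end{itemize}
Assume that $H$ is bounded above on $C$, but not on the set of reachable states. Then the chain is null recurrent and $\P_\zero(\tau>n)\asymp1/\omega(n)$.
\end{prop}

\begin{proof}
Let $T=\inf\{n\ge0:X_n\in C\}$. For $x\notin C$, put $u_n=\P_x(T>n)$ and $\av{f}_n=\E_x[f(X_n);T>n]$. If $f\ge0$, then $\av f_{n+1}\le\av f_n+\av{\Delta f}_n$. So (D1) and (D2) give, for $n\ge1$,
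\begin{equation}\label{eq:sums}
\sum_{k<n}\av{\omega(N)}_k\le J(x)+KnF(x)\le K_xn,\qquad
\sum_{k\ge n}\av{N^{\beta-1}}_k\le K\av G_n .
\end{equation}
The second bound also holds for $n=0$, and $g_n:=\av G_n$ is nonincreasing.

\emph{Step 1: upper bound for $T$.} If $\gamma=0$, sum the inequality $1\le\sqrt n\,N^{-2}+4\omega(N)/\log n$ over the times $k<n$. This gives $nu_n\le K_x(\sqrt n+n/\log n)$.

Let now $\gamma>0$. For every $t>0$ we have $N^\beta\le tN^{\beta-1}+t^{\beta-\gamma}N^\gamma$. Take $t=\delta n$ and sum over $n\le k<2n$. By \eqref{eq:sums},
\[
ng_{2n}\le K\delta n\,g_n+K_x(\delta n)^{\beta-\gamma}n .
\]
Fix $\delta$ with $K\delta\le1/4$. Then $g_{2n}\le g_n/4+K_xn^{\beta-\gamma}$. Since $2^{\gamma-\beta}\le2$, induction over powers of two and monotonicity give $g_n\le K_xn^{\beta-\gamma}$. Now sum $1\le(N/n)^{\beta-1}+(N/n)^\gamma$ over $n\le k<2n$ to obtain $nu_{2n}\le K_xn^{1-\gamma}$. In both cases,
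\begin{equation}\label{eq:Ttail}
\P_x(T>t)\le K_x/\omega(1+t),\qquad t\ge0 .
\end{equation}

\emph{Step 2: upper bound for $\tau$.} The chain maps $A$ into $C$, and $C\setminus A$ is finite. By \eqref{eq:Ttail}, the return time to $C$ therefore has tail at most $K/\omega(1+t)$, uniformly over starting points in $C$. Together with \eqref{eq:base}, this shows that $\P_x(\tau<\infty)=1$ for all $x$.

Start from $\zero$ and let $0=T_0<T_1<\cdots$ be the successive visits to $C$. By \eqref{eq:base}, $\P_\zero(\tau>T_{2l})\le(1-\delta_0)^l$. If $\tau>n$, there is an $l\ge1$ with $\tau>T_{l-1}$ and $T_l-T_{l-1}>n/(2l^2)$, because $\sum1/(2l^2)<1$. Since $\omega(ut)\le u\,\omega(t)$ for $u,t\ge1$, we get
\[
\P_\zero(\tau>n)\le K\sum_{l\ge1}(1-\delta_0)^{\lfloor(l-1)/2\rfloor}\frac{2l^2}{\omega(n)}\le\frac K{\omega(n)} .
\]

\emph{Step 3: lower bound.} Subtracting a constant, assume that $H\le0$ on $C$. Fix a reachable $x$ with $H(x)>0$. By (D4), $\av H_n\ge H(x)$, so $\av{\omega(N)}_n\ge\eps$. By (D3) and \eqref{eq:sums}, $\av{N^{\gamma+1}}_n\le Kn$.

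If $\gamma>0$, H\"older's inequality gives $\eps\le(Kn)^{\gamma/(\gamma+1)}u_n^{1/(\gamma+1)}$. If $\gamma=0$, the inequality $\omega(N)\le\log(en^2)+N/n^2$ gives $\eps\le u_n\log(en^2)+K/n$. In both cases $u_n\ge\eps/\omega(n)$. A shortest path from $\zero$ to $x$ does not revisit $\zero$, so $\P_\zero(\tau>n)\ge\eps u_n$. Finally $\sum1/\omega(n)=\infty$, so $\E_\zero\tau=\infty$.
\end{proof}

\subsection{Case $a<2$}\label{sec:diff}

Put $\kappa=\lambda/\lambda_c(a)$ and $\gamma=1-\kappa$. For the moment $\gamma$ may be negative. Given $\mu>0$ and a function $N$, we call a family of random variables $\eta=\eta(x)$ a \emph{Lamperti increment} if, uniformly as $N=N(x)\to\infty$,
\[
\E\eta=\mu,\qquad \E\eta^2=\frac{2\mu}{\kappa}N+O(N^{2/3}),\qquad \E|\eta|^k=O(N^{k/2})\quad\text{for every }k .
\]
Such variables may be defined on an enlarged probability space.

\begin{lemma}\label{lem:red}
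There are $m\in\{1,2\}$, $\mu>0$, a function $N\ge1$ with $\eps|x|\le N\le K(1+|x|)^{3/2}$, and a set $\mathcal S$ with the following properties. The set $\mathcal S$ contains infinitely many reachable states, $\mathcal S\cap A$ is finite, and:
\begin{itemize}
\item[(a)] for $x\notin A$, either w.o.p.\ $N(X_m)\le N-\frac12N^{2/3}$, or w.o.p.\ $N(X_m)\le N+\eta$ for a Lamperti increment $\eta$;
\item[(b)] for $x\in\mathcal S$, w.o.p.\ $X_m\in\mathcal S$ and $N(X_m)=N+\eta$ for a Lamperti increment $\eta$.
\end{itemize}
If $a\le0$, then $m=2$ and $N=1\vee|x|$. Otherwise $m=1$.
\end{lemma}

\begin{proof}
\emph{Suppose $a=0$.} Then $\tX_1$ and $\tX_2$ are independent, with laws $\Poi(j+\lambda)$ and $\Poi(i+\lambda)$. So $|X_2|\sim\Poi(|x|+2\lambda)$. Take $\mathcal S=\N^2$ and $\mu=2\lambda$, and note that $2\mu/\kappa=1$.

\emph{Suppose $a<0$.} Take $\mathcal S=\{(i,0):i\in\N\}$, $\mu=\lambda$ and $N+\eta\sim\Poi(N+\lambda)$. Again $2\mu/\kappa=1$. From $(i,0)$ with $i$ large, $\tX_1=0$ and $\tX_2\sim\Poi(i+\lambda)$, which proves (b).

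We turn to (a). If $|a|i\ge\lambda$, then $s(x)\le j$ and $s(X_1)\le i+\lambda$, so $|X_2|$ is stochastically dominated by $\Poi(N+\lambda)$. If $|a|i<\lambda$, then $N-K\le s(x)\le N+\lambda$. Hence $\tX_1$ is dominated by $\Poi(N+\lambda)$, and w.o.p.\ $\tX_1\ge N/2$, which forces $\tX_2=0$. In both situations a monotone coupling gives (a).

\emph{Suppose $0<a<2$,} so that $|b|<1$. Set
\[
W=i+bj,\qquad D=i-j,\qquad N=\max(1,W,|D|^{3/2}),\qquad \mathcal S=\{N=W\}.
\]
Take $\mu=\lambda$, so that $2\mu/\kappa=1/(1+b)$. From $(1+b)i=W+bD$ we obtain $|x|\le KN$ and
\begin{equation}\label{eq:var}
ai+bj+\lambda=i-bD+\lambda=\frac W{1+b}+O(N^{2/3}).
\end{equation}
Thus $\mathcal S\cap A$ is finite. Also $(i,i)\in\mathcal S$ for large $i$.

For $x\notin A$, the variable $\eta=\tX_1-ai-bj$ has mean $\lambda$ and variance \eqref{eq:var}. Moreover
\[
W(X_1)=W+\eta,\qquad D(X_1)=-bD+\eta .
\]
W.o.p.\ $|\eta|\le N^{3/5}$, and then $|D(X_1)|^{3/2}\le(1-\eps)N$. If $W<N-N^{2/3}$, the first alternative in (a) follows. If $W\ge N-N^{2/3}$, then $\eta$ is a Lamperti increment by \eqref{eq:var}, and w.o.p.\ $X_1\in\mathcal S$ and $N(X_1)=W+\eta\le N+\eta$. This proves (a) and (b).
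\end{proof}

For $q\in\R$, let $f_q(w)=\int_1^{w\vee1}t^{q-1}\,dt$. This function is nonnegative and nondecreasing. For a Lamperti increment, Taylor's formula on the overwhelming event $|\eta|\le N/2$ gives
\begin{equation}\label{eq:taylor}
\E f_q(N+\eta)-f_q(N)=\frac\mu\kappa(q-\gamma)N^{q-1}+O(N^{q-4/3}).
\end{equation}
Under the first alternative in (a), the $m$-step drift of $f_q(N)$ is at most $-\eps N^{q-1/3}$. Hence, for all large $x\notin A$,
\begin{equation}\label{eq:upper}
(P^m-I)f_q(N)\le\frac\mu\kappa(q-\gamma)N^{q-1}+KN^{q-4/3}.
\end{equation}

\begin{lemma}\label{lem:sub}
Let $\varphi=f_\gamma-f_{\gamma-1/4}$ and $H=\mathbf 1_{\mathcal S}\,(\varphi(N)-\varphi(w_0))_+$. If $w_0$ is large enough, then $P^mH\ge H$ everywhere.
\end{lemma}

\begin{proof}
The function $\varphi$ is strictly increasing on $[1,\infty)$. The claim is clear where $H=0$, so let $x\in\mathcal S$ with $N>w_0$. By (b) and \eqref{eq:taylor},
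\[
P^mH(x)\ge\E[\varphi(N+\eta)-\varphi(w_0)]-KN^{\gamma-4/3}\ge H(x)+\frac\mu{4\kappa}N^{\gamma-5/4}-KN^{\gamma-4/3}.
\]
Here $K$ does not depend on $w_0$, because $0\le\varphi(w_0)\le\varphi(N)\le N$. Since $5/4<4/3$, the claim follows.
\end{proof}

Assume now that $\lambda\le\lambda_c(a)$, that is, $\gamma\ge0$. Take $\beta=\gamma/2$ if $\gamma>0$, and $\beta=-1$ otherwise. Set
\[
F=f_\gamma(N)+f_{\gamma-1/4}(N),\qquad J=0,\qquad G=f_\beta(N),\qquad M=N^{\gamma+1},
\]
and take $H$ from Lemma~\ref{lem:sub}. By \eqref{eq:upper}, conditions (D1)--(D4) hold outside a large enough base, with $P^m-I$ in place of $\Delta$. The function $H$ is bounded on that base, since $\mathcal S\cap A$ is finite. It is unbounded on the reachable states, since $\varphi(w)\to\infty$.

If $m=1$, Proposition~\ref{prop:drift} applies directly. If $m=2$, replace each $f\in\{F,G,M,H\}$ by $f+Pf\ge f$, and use $\Delta(f+Pf)=(P^2-I)f$. The upper bounds on $G$ and $H$ are preserved, by $PN\le KN$ and Jensen's inequality, and the base is finite. So Proposition~\ref{prop:drift} applies again. This proves Theorem~\ref{thm:chain}(2) for $a<2$.

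\subsection{Case $a=2$}

Here $b=-1$. We use the coordinates $y=i$ and $v=i-j$.

The following heuristic explains the construction but is not used in the proof. At large scales the chain resembles the diffusion $dy=v\,dt$, $dv=\sqrt y\,dB$, for which $y$ and $v$ are of orders $t^3$ and $t^2$. In the clock $\int y\,dt$, which is of order $t^4$, the process $y^2/2$ is an integrated Brownian motion. Its persistence exponent is $1/4$ \cite{McKean}, which suggests a tail of order $1/t$. This is exactly the border between positive and null recurrence, so the estimate must be obtained without any loss.

Let $\Omega=([0,\infty)\times\R)\setminus\{(0,0)\}$ and
\[
\rho=(y^4+v^6)^{1/12},\qquad L=v\,\partial_y+\tfrac12\,y\,\partial_v^2 .
\]
Let $\mathcal H_d$ be the space of functions $f$ that are smooth on $\Omega$, up to its boundary, and satisfy $f(t^3y,t^2v)=t^df(y,v)$ for $t>0$. We give them the value $0$ at the origin. Then $\rho\in\mathcal H_1$ and $L\mathcal H_d\subset\mathcal H_{d-1}$. Since $\{\rho=1\}$ is compact, every $f\in\mathcal H_d$ satisfies $\partial_y^k\partial_v^lf=O(\rho^{d-3k-2l})$.

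\begin{lemma}\label{lem:gen}
If $d>0$ and $f\in\mathcal H_d$, then $\Delta f=Lf+O(\rho^{d-3/2})$ as $x\to\infty$ outside $A$.
\end{lemma}

\begin{proof}
Outside $A$ we have $s(x)=y+v+\lambda$. The jump of $(y,v)$ is $(v+\eta,\eta)$, where $\eta=\tX_1-y-v$ satisfies
\[
\E\eta=\lambda,\qquad \E\eta^2=y+O(\rho^2),\qquad \E|\eta|^k=O(\rho^{3k/2}).
\]
W.o.p.\ $|\eta|\le\rho^{7/4}$. The segment from $x$ to $X_1$ then lies in $\Omega$, and $\rho$ varies along it by a factor at most $2$. Expand $f$ to second order, with a remainder of third order. The term containing $\partial_y^k\partial_v^lf$ has expected modulus
\[
O(\rho^{d-3k-2l}\rho^{2k+3l/2})=O(\rho^{d-k-l/2}).
\]
This is $O(\rho^{d-3/2})$ unless $(k,l)$ is $(1,0)$, $(0,1)$ or $(0,2)$. These three terms contribute
\[
(v+\lambda)\partial_yf+\lambda\,\partial_vf+\tfrac12\big(y+O(\rho^2)\big)\partial_v^2f=Lf+O(\rho^{d-2}).\qedhere
\]
\end{proof}

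The next function is, up to a constant factor, the harmonic function of \cite{GJW,DW} evaluated at $(y^2/2,v)$. We check the properties that we need, in particular its smoothness at $y=0$ in the present coordinates.

\begin{lemma}\label{lem:h}
There is a function $h\in\mathcal H_1$ with $Lh=0$ such that:
\begin{enumerate}
\item $h$ vanishes on $\{y=0,\ v<0\}$ and is positive elsewhere in $\Omega$;
\item $\partial_vh>0$ for $y>0$;
\item $h^{3/4}\in\mathcal H_{3/4}$;
\item $h$ is bounded on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y>0$, put $z=vy^{-2/3}$, $w=4z^3/9$ and $h=y^{1/3}g(z)$. Then $2Lh=g''-\frac43z^2g'+\frac23zg$. In the variable $w$, the equation $Lh=0$ is Kummer's equation with parameters $(-\frac16,\frac23)$. Let $U$ be Tricomi's function, for which we refer to \cite[Chapter 13]{AS}. We take the solutions
\[
g=U(-\tfrac16,\tfrac23,w)\quad(z>0),\qquad\qquad g=\tfrac16e^wU(\tfrac56,\tfrac23,-w)\quad(z<0).
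\]
The connection formula, in terms of Kummer's entire function ${}_1F_1$, reads
\[
U(\alpha,\tfrac23,t)=\frac{\Gamma(1/3)}{\Gamma(\alpha+1/3)}\,{}_1F_1(\alpha,\tfrac23,t)+\frac{\Gamma(-1/3)}{\Gamma(\alpha)}\,t^{1/3}\,{}_1F_1(\alpha+\tfrac13,\tfrac43,t).
\]
It shows that both branches extend to entire functions of $z$. Since $\Gamma(\frac76)=\frac16\Gamma(\frac16)$ and $\Gamma(\frac56)=-\frac16\Gamma(-\frac16)$, both extensions satisfy
\[
g(0)=\frac{\Gamma(1/3)}{\Gamma(1/6)}>0,\qquad g'(0)=\Big(\frac49\Big)^{1/3}\frac{\Gamma(-1/3)}{\Gamma(-1/6)}>0 .
\]
They solve the same regular differential equation, so they coincide. Thus $g$ is smooth on $\R$.

Next we use $U(-\frac16,\frac23,w)=w^{1/3}U(\frac16,\frac43,w)$ and
\begin{equation}\label{eq:Uint}
U(\alpha,\alpha',t)=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-tr}r^{\alpha-1}(1+r)^{\alpha'-\alpha-1}\,dr\qquad(\alpha,t>0).
\end{equation}
For $v>0$ these give
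\[
h=\frac1{\Gamma(1/6)}\int_0^\infty e^{-r}r^{-5/6}\big(\tfrac49v^3+ry^2\big)^{1/6}\,dr .
\]
This expression is positive and smooth up to $y=0$, and its derivative in $v$ is positive.

For $v<0$, put $t=-w=4|v|^3/(9y^2)$. By \eqref{eq:Uint}, $U(\frac56,\frac23,t)$ is positive and bounded, with negative derivative in $t$. So $h>0$ and $\partial_vh>0$. Rescaling $r$ in \eqref{eq:Uint} gives
\[
h=y^{1/3}e^{-t}t^{-5/6}\psi(1/t),
\]
with $\psi$ smooth and positive on $[0,\infty)$. Hence $h$, $h^{3/4}$ and all their derivatives tend to $0$ as $y\to0$, locally uniformly in $v<0$. This proves (1)--(3).

On $A$ we have $v<-y$. So either $y=0$ and $h=0$, or $t\ge4y/9$ and $h\le Ky^{1/3}e^{-4y/9}$. This proves (4).
\end{proof}

We now construct the functions required by Proposition~\ref{prop:drift}, with $\gamma=1$, $\beta=3/4$ and $N=\rho\vee1$. Let
\[
G_0=\rho^{3/4}-yv\rho^{-17/4}\in\mathcal H_{3/4}.
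\]
It is positive, because $|yv|<\rho^5$. On $\{y=0\}$ we have $LG_0=-v^2\rho^{-17/4}<0$. On the other hand, for $y>0$,
\[
Lh^{3/4}=-\tfrac3{32}\,y\,h^{-5/4}(\partial_vh)^2<0,
\]
and $Lh^{3/4}\le0$ on $\{y=0\}$ by continuity. By compactness of $\{\rho=1\}$, for a large enough constant $K_0$ the function $G=G_0+K_0h^{3/4}$ satisfies
\begin{equation}\label{eq:G}
0<G\le K\rho^{3/4},\qquad LG\le-\eps\rho^{-1/4}.
\end{equation}

Let $J=4y/\rho\in\mathcal H_2$. The only zero of $h$ on $\{\rho=1\}$ is $(y,v)=(0,-1)$, and there $LJ=-4$. Compactness gives
\begin{equation}\label{eq:J}
LJ\le Kh-2\rho .
\end{equation}
Finally, set
\[
F=h+G,\qquad H=h-G,\qquad M=\rho^2 .
\]

Apply Lemma~\ref{lem:gen} outside a large enough base. It gives $\Delta h=O(\rho^{-1/2})$ and, by \eqref{eq:G}, $\Delta G\le-\eps\rho^{-1/4}$. Hence $\Delta F\le0\le\Delta H$. It also gives $\Delta J\le KF-\rho$, by \eqref{eq:J}, and $\Delta M\le K\rho$. Since $H\le h\le K\rho$, conditions (D1)--(D4) hold. The function $H$ is bounded above on the base by Lemma~\ref{lem:h}(4). At the reachable states $(i,i)$ it equals $g(0)i^{1/3}-O(i^{1/4})$, which tends to infinity. Proposition~\ref{prop:drift} yields null recurrence and $\P_\zero(\tau>n)\asymp1/n$. This completes the proof of Theorem~\ref{thm:chain}(2).

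\section{Proof of Theorem~\ref{thm:chain}: transience}\label{sec:trans}

\subsection{Case $a<2$ and $\lambda>\lambda_c(a)$}\label{sec:trans1}

Now $\gamma<0$, so the function $H$ of Lemma~\ref{lem:sub} is bounded. It vanishes at $\zero$ and is positive at some reachable state $x$. Suppose that the chain is not transient, and start it at $x$. It then visits $\zero$ infinitely often. Since $P(\zero,\zero)>0$, it also does so at infinitely many times divisible by $m$. The bounded submartingale $H(X_{mn})$ converges, so its limit must be $0$. This contradicts $\E_xH(X_{mn})\ge H(x)>0$.

\subsection{Case $a>2$, and proof of Theorem~\ref{thm:root}}

For $a>2$ and $b=-a^2/4$ we have $\chi(z)=(z-a/2)^2$. So Theorem~\ref{thm:root} covers the last case of Theorem~\ref{thm:chain}.

The idea of its proof is that truncation can only increase the component of the chain along a positive root. The noise could be dangerous if the other components were much larger, but the nonnegativity of $\tX_n$ rules this out. To exploit nonnegativity we use a theorem of Poincar\'e and P\'olya \cite[\S2.24]{HLP}: if a real polynomial $Q_2$ is positive on $[0,\infty)$, then $(1+t)^lQ_2(t)$ has nonnegative coefficients for some $l$.

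\begin{proof}[Proof of Theorem~\ref{thm:root}]
Let $\theta>1$ be the largest real root of $\chi$. Start from the reachable state $(\ell,0,\dots,0)$, with $\ell$ large. The constants below do not depend on $\ell$. Put $\tX_n=0$ for $n<0$, $r_0=\ell$ and $\xi_0=0$. For $n\ge1$, put
\[
s_n=s(X_{n-1}),\qquad \xi_n=\tX_n-s_n,\qquad r_n=s_n-\sum_{k=1}^pa_k\tX_{n-k}\ge\lambda .
\]
With $Q(t)=1-a_1t-\dots-a_pt^p$, we have the identity of formal power series
\begin{equation}\label{eq:series}
Q(t)\sum_{n\ge0}\tX_nt^n=\sum_{n\ge0}(r_n+\xi_n)t^n .
\end{equation}
Define the nondecreasing sequences
\[
Z_n=\sum_{k=0}^n\theta^{n-k}r_k\ge\ell\theta^n,\qquad Y_n=\sum_{k=0}^n\theta^{n-k}|\xi_k| .
\]
The quotient $Q(t)/(1-\theta t)$ is a polynomial of degree at most $p-1$. By \eqref{eq:series}, the sum $\sum_{k\le n}\theta^{n-k}(r_k+\xi_k)$ is therefore a linear form in $X_n$. Consequently,
\begin{equation}\label{eq:nonzero}
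Y_n<Z_n\quad\Longrightarrow\quad X_n\ne\zero .
\end{equation}

Write $Q=Q_1Q_2$, where $Q_1(t)=\prod_i(1-\theta_it)$ and the $\theta_i\le\theta$ are the positive roots of $\chi$, with multiplicity. Then $Q_2(0)=1$ and $Q_2>0$ on $[0,\infty)$. Choose $l$ such that $(1+t)^lQ_2$ has nonnegative coefficients. Its constant term is $1$, and all $\tX_k$ are nonnegative. So $\tX_n$ is at most the coefficient of $t^n$ in
\[
(1+t)^lQ_2(t)\sum_k\tX_kt^k=\frac{(1+t)^l}{Q_1(t)}\sum_k(r_k+\xi_k)t^k .
\]
The coefficient of $t^n$ in $(1+t)^l/Q_1(t)$ lies between $0$ and $K(n+1)^p\theta^n$. Hence $\tX_n\le K(n+1)^p(Z_n+Y_n)$, and so
\begin{equation}\label{eq:sn}
s_n\le Kn^p(Z_{n-1}+Y_{n-1}),\qquad n\ge1 .
\end{equation}

Let $E_n$ be the event that $|\xi_k|\le Z_{k-1}/(4k^2)$ for all $1\le k\le n$. Since $\theta^{n-k}Z_{k-1}\le Z_n$, we have $Y_n\le Z_n/2$ on $E_n$. Given the past up to time $n-1$, the variable $\xi_n$ is centred with variance $s_n$. Chebyshev's inequality and \eqref{eq:sn} give
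\[
\P(E_{n-1}\setminus E_n)\le\E\Big[\frac{16n^4s_n}{Z_{n-1}^2};E_{n-1}\Big]\le\frac{Kn^{p+4}}{\ell\,\theta^{n-1}} .
\]
For large $\ell$, the sum of these bounds is less than $1$. With positive probability all the $E_n$ occur, and then by \eqref{eq:nonzero} the chain never visits $\zero$. So it is transient. Finally, if $a_1+\dots+a_p>1$, then $\chi(1)<0$ and $\chi$ has a root in $(1,\infty)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:long}}\label{sec:long}

When $p=3$ we write $(a,b,c)=(a_1,a_2,a_3)$. For $b>0$, note that
\begin{equation}\label{eq:sqrtb}
\chi(\pm\sqrt b)=-(ab+c).
\end{equation}

\subsection{Ergodicity}

We follow the classical method of comparison with the noiseless recursion; see for instance \cite{CT}.

\begin{lemma}\label{lem:fluid}
Under the assumptions of Theorem~\ref{thm:long}(1), every solution of
\[
x_n=(a_1x_{n-1}+\dots+a_px_{n-p})_+,\qquad n\ge1,
\]
with nonnegative initial values tends to $0$.
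\end{lemma}

\begin{proof}
Suppose first that $x_n>0$ for all $n\ge1$. Then $\sum x_nt^n$ is a rational function with denominator $Q(t)=t^p\chi(1/t)$. By Pringsheim's theorem, its radius of convergence is infinite or is a zero of $Q$. As $Q$ has no zero in $(0,1]$, we get $x_n\to0$.

Suppose now that $x_n=0$ for some $n\ge1$. If $a_2,\dots,a_p\le0$, all later terms vanish. There remains the case $p=3$, $c<0$ and $0<b<1$.

Assume that $ab+c\le0$. From $x_n=0$ we get $x_{n+1}\le bx_{n-1}$, and hence $ax_{n+1}+cx_{n-1}\le(a+c/b)x_{n+1}\le0$. So $x_{n+2}=0$. By induction $x_{n+2k}=0$ and $x_{n+2k+1}\le b^{k+1}x_{n-1}$ for all $k\ge0$.

Assume that $ab+c>0$. By \eqref{eq:sqrtb} and $\chi(0)>0$, the roots of $\chi$ are $-\alpha,\theta_2,\theta_1$, with $0<\alpha,\theta_2<\sqrt b<\theta_1$. By assumption $\theta_1<1$. Put $d_k=x_k-\theta_2x_{k-1}$. If $x_k=0$, then $d_k\le0$. If $x_k>0$, then
\[
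d_k=(\theta_1-\alpha)d_{k-1}+\alpha\theta_1d_{k-2},
\]
and both coefficients are positive. By induction $d_k\le K\theta_1^k$. Since $\theta_2<1$, it follows that $x_k\to0$.
\end{proof}

Let $\Phi(x)=((a_1x_1+\dots+a_px_p)_+,x_1,\dots,x_{p-1})$. This map of $\R_+^p$ is Lipschitz and positively homogeneous. By Lemma~\ref{lem:fluid} and compactness of the unit simplex, there is an $n_0$ such that every $x$ satisfies $|\Phi^n(x)|\le|x|/2$ for some $1\le n\le n_0$. Iterating gives $|\Phi^n(x)|\le K2^{-n/n_0}|x|$ for all $n$. Fix $n$ such that this is at most $|x|/2$.

We have $\E_x|X_1-\Phi(x)|\le\lambda+\sqrt{s(x)}$. By induction, $\E_x|X_n-\Phi^n(x)|\le K(1+\sqrt{|x|})$ for our fixed $n$. So $V=1+|x|$ satisfies $P^nV\le\frac34V$ outside a finite set. The function $\hat V=\sum_{k<n}P^kV$ lies between $V$ and $KV$, and outside that set
\[
\Delta\hat V=P^nV-V\le-\eps\hat V .
\]
For an aperiodic chain with an accessible state, this Foster--Lyapunov condition implies geometric ergodicity \cite[Theorem 15.1.3]{DMPS}; see also \cite[Proposition 1]{CMM1}. This proves (1).

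\subsection{Transience}

By Theorem~\ref{thm:root}, we need only consider $p=3$ and $b>1$. If $ab+c\ge0$, then \eqref{eq:sqrtb} gives a root of $\chi$ in $[\sqrt b,\infty)$, and Theorem~\ref{thm:root} applies. If $b>1$ and $ab+c<0$, the chain is transient by \cite[Proposition 2.4]{CMM2}. This proves (2).

\subsection{Case $a_2=1$}

Here $p=3$ and $b=1$, and $\chi(1)>0$ means that $a+c<0$. Let $\mathcal S=\{(0,j,0):j\in\N\}$ and $N=1\vee|x|$. Every state of $\mathcal S$ is reachable in two steps. From $(0,j,0)$ we have $\tX_1\sim\Poi(j+\lambda)$. W.o.p.\ $a\tX_1+cj+\lambda<0$, and then $X_2=(0,\tX_1,0)$. So property (b) of Lemma~\ref{lem:red} holds with $m=2$, $\mu=\lambda$ and $\kappa=2\lambda$. Lemma~\ref{lem:sub} used only that property, so it applies with $\gamma=1-2\lambda$. If $\lambda>1/2$, the argument of Section~\ref{sec:trans1} gives transience.

Now let $\lambda$ be arbitrary, and suppose that there is an invariant probability measure. It charges $\zero$, which is then positive recurrent for $P^2$. Fix $x\in\mathcal S$ with $H(x)>0$, and let $\sigma=\inf\{n:H(X_{2n})=0\}$. Since $H(\zero)=0$, we have $\E_x\sigma<\infty$. By (b), $(P^2-I)N\le K$ on $\mathcal S$, so
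\[
\E_x[N(X_{2n});\sigma>n]\le N(x)+K\E_x\sigma .
\]
As $\gamma<1$, we have $H=o(N)$. It follows that $\E_x[H(X_{2n});\sigma>n]\to0$. But this expectation is at least $H(x)$, by Lemma~\ref{lem:sub}. This contradiction proves (3).

\section{Perspectives and open problems}

\subsubsection*{Critical behaviour}
Theorem~\ref{thm:chain} determines the tail of $\tau$ up to constant factors. We have not proved that $n^\gamma\P_\zero(\tau>n)$ converges when $\gamma>0$, nor a scaling limit for long excursions. At $(2,-1)$, the natural candidate for such a limit is the diffusion with generator $L$ conditioned by means of $h$.

\subsubsection*{Longer memory}
For $p=3$ and $a_3<0$, Theorem~\ref{thm:long} decides whether an invariant probability measure exists, except when $a_2\le1$ and the largest real root of $\chi$ equals $1$. For $a_3>0$, Theorem~\ref{thm:root} and the results of \cite{CMM2} cover only part of the parameter space. A full classification for $p=3$ remains open.

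\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{Adam} E. Adam, Criterion of unlimited growth of critical multidimensional stochastic models, arXiv:1502.04046.

\bibitem{BK} B. Baeumer and C. Kresin, Undecidability of stationarity for signed ReLU Hawkes processes, arXiv:2612.04766.

\bibitem{BM} P. Br\'emaud and L. Massouli\'e, Stability of nonlinear Hawkes processes, \emph{Ann. Probab.} 24 (1996).

\bibitem{CT} K. S. Chan and H. Tong, On the use of the deterministic Lyapunov function for the ergodicity of stochastic difference equations, \emph{Adv. Appl. Probab.} 17 (1985).

\bibitem{CGMT} M. Costa, C. Graham, L. Marsalle and V. C. Tran, Renewal in Hawkes processes with self-excitation and inhibition, \emph{Adv. Appl. Probab.} 52 (2020).

\bibitem{CMM1} M. Costa, P. Maillard and A. Muraro, (Almost) complete characterization of the stability of a discrete-time Hawkes process with inhibition and memory of length two, \emph{J. Appl. Probab.} (2024). Numbering as in arXiv:2305.08498.

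\bibitem{CMM2} M. Costa, P. Maillard and A. Muraro, Stability of discrete-time Hawkes process with inhibition: towards a general condition. Numbering as in arXiv:2409.01660.

\bibitem{DW} D. Denisov and V. Wachtel, Exit times for integrated random walks, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), arXiv:1207.2270.

\bibitem{DMPS} R. Douc, E. Moulines, P. Priouret and P. Soulier, \emph{Markov Chains}, Springer, 2018.

\bibitem{GJW} P. Groeneboom, G. Jongbloed and J. A. Wellner, Integrated Brownian motion, conditioned to be positive, \emph{Ann. Probab.} 27 (1999).

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Hawkes} A. G. Hawkes, Spectra of some self-exciting and mutually exciting point processes, \emph{Biometrika} 58 (1971).

\bibitem{Kersting} G. Kersting, On recurrence and transience of multivariate near-critical stochastic processes, arXiv:1605.04064.

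\bibitem{Lamperti} J. Lamperti, Criteria for the recurrence or transience of stochastic process I, \emph{J. Math. Anal. Appl.} 1 (1960), 314--330.

\bibitem{LZ} Y. Lu and F. Zhu, Stationary unit roots and inference in softplus INGARCH models, arXiv:2610.19421.

\bibitem{McKean} H. P. McKean, A winding problem for a resonator driven by a white noise, \emph{J. Math. Kyoto Univ.} 2 (1963).

\bibitem{RL} M. B. Raad and E. L\"ocherbach, Stability for Hawkes processes with inhibition, \emph{Electron. Commun. Probab.} 25 (2020), no. 33.

\bibitem{Zubkov} A. M. Zubkov, Life-periods of a branching process with immigration, \emph{Theory Probab. Appl.} 17 (1972), 174--183.

\end{thebibliography}

\end{document}
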